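# An exact structural criterion for positively finitely related profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kionke and Vannacci proved that a finitely presented profinite group is positively finitely related (PFR) if and only if it has polynomially many irreducible modules of each order. Corob Cook, Kionke and Vannacci later found one necessary and one sufficient structural condition for this, with a gap between the two. We close the gap. Each non-abelian chief factor is given an explicit size, and the group is PFR exactly when it has polynomially many chief factors of each size. For a $d$-generated group, the exponent of this polynomial equals the exponent of module growth up to an additive error $O(d)$. It also determines, up to an additive error, how many random relators are needed to define the group. Finally, we answer the question of Kionke and Vannacci on weakly PFR groups.

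## 1. Introduction

Subgroups of profinite groups are closed, and maps and modules are continuous. Logarithms are to base 2. The constants $c,c_0,c_1,\dots$ and those implied by $O(\cdot)$ are absolute. Always $d\ge1$.

Let $1\to R\to F\to G\to1$ be a presentation of a profinite group $G$, with $F$ free profinite of finite rank. Let $\nu(F,R)$ be the least $k$ such that $k$ Haar-random elements of $R$ generate $R$ as a normal subgroup of $F$ with positive probability. Put $\nu(F,R)=\infty$ if there is no such $k$. A finitely generated group $G$ is *PFR* if $\nu(F,R)<\infty$ for every presentation.

Let $I_G(x)$ be the number of isomorphism classes of irreducible $\mathbb F_pG$-modules of order at most $x$, where $p$ runs over all primes. Put
$$\rho(G)=\limsup_{x\to\infty}\frac{\log I_G(x)}{\log x}.$$
A finitely generated group $G$ has *uniformly bounded exponential representation growth* (UBERG) if and only if $\rho(G)<\infty$.

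### 1.1. Previous results

The main theorem of Kionke and Vannacci [KV, Theorem A] concerns a finitely presented profinite group $G$. It says that PFR is equivalent to each of three growth conditions: UBERG, polynomial minimal extension growth, and polynomial maximal left ideal growth of $\widehat{\mathbb Z}[[G]]$. It does not describe the structure of these groups.

For positive finite generation (PFG) a structural description is known. Let $L$ be a finite group with a unique minimal normal subgroup $A$, which is non-abelian. Let $\delta_G(L)$ be the largest $t$ such that $G$ maps onto the $t$-fold fibre power of $L$ over $L/A$. Jaikin-Zapirain and Pyber [JP] proved that a finitely generated $G$ is PFG if and only if $\delta_G(L)\le l(A)^b$ for some $b$ and all $L$. Here $l(A)$ is the least degree of a faithful transitive action of $A$.

The best analogue for UBERG and PFR that I know is due to Corob Cook, Kionke and Vannacci [CKV, Theorem A]. For finitely generated $G$,
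$$\exists b\ \forall L:\ \delta_G(L)\le l^{\rm proj}(A)^b\quad\Longrightarrow\quad\text{UBERG}\quad\Longrightarrow\quad\exists b\ \forall L:\ \delta_G(L)\le l^{\rm lin}(A)^b .$$
The two lengths are defined through smallest projective and smallest linear representations. For $A=\mathrm{PSL}_m(q)$ with $\gcd(m,q-1)>1$, their logarithms have orders $m\log q$ and $m^2\log q$. The examples in [CKV, Theorem B] show that the numbers $\delta_G(L)$ alone cannot close this gap. More recently, Pagano and Shusterman [PS] determined when a Liu–Wood random group has UBERG.

### 1.2. The size of a chief factor

Let $\mathcal K(G)$ be the set of open normal subgroups $C$ of $G$ such that $G/C$ has a unique minimal normal subgroup $A$, and $A$ is non-abelian. These are the centralisers of the non-abelian chief factors (Lemma 2.1). Write $A\cong S^k$ with $S$ simple. Fix one factor $S$, and let $H\le G$ be the preimage of its normaliser. Then $|G:H|=k$, and conjugation gives a map $H\to\operatorname{Aut}(S)$.

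Suppose that $S=\Omega/Z(\Omega)$ is classical, with natural module $Y=\mathbb F_q^m$ and $m\ge9$. Thus $\Omega$ is one of $\mathrm{SL}_m(q)$, $\mathrm{SU}_m(\sqrt q)$, $\mathrm{Sp}_m(q)$, $\Omega^\epsilon_m(q)$; in the last case $q$ is odd if $m$ is odd.

Let $\Gamma$ be the normaliser of $\Omega$ in the group of all additive automorphisms of $Y$. It consists of semilinear maps. The map $\Gamma\to\operatorname{Aut}(S)$ has kernel $\mathbb F_q^\times$. Its image has index 2 if $\Omega=\mathrm{SL}_m(q)$, and it is surjective otherwise [KL, §§2.1, 2.10].

Let $H^0\le H$ be the preimage of this image. The fibre product $\widetilde H=H^0\times_{\operatorname{Aut}(S)}\Gamma$ is an extension
$$1\to\mathbb F_q^\times\to\widetilde H\to H^0\to1 .$$
Its class in $H^2(H^0,\mathbb F_q^\times)$ is the obstruction to lifting the projective action of $H^0$ on $Y$.

An *admissible module* is a non-zero finite $\mathbb F_q$-vector space with an additive action of $\widetilde H$ in which $\mathbb F_q^\times$ acts by scalar multiplication. The action is then semilinear. The **obstruction index** $\iota_G(C)$ is the least dimension of an admissible module. Since $Y$ is admissible, $1\le\iota_G(C)\le m$. The index is 1 exactly when the extension splits.

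Define the **size** of $C$ by
$$\ell_G(C)=\begin{cases}2^{mk}&\text{if }S=\mathrm{Alt}(m),\ m\ge9,\\[2pt] q^{\,m\,|G:H^0|\,\iota_G(C)}&\text{if $S$ is classical as above},\\[2pt] \infty&\text{otherwise.}\end{cases}$$
Let $\Lambda_G(x)$ be the number of $C\in\mathcal K(G)$ with $\ell_G(C)\le x$. Let $\Lambda_{G,L}(x)$ count those which also satisfy $G/C\cong L$. Put
$$\sigma(G)=\limsup_{x\to\infty}\frac{\log(1+\Lambda_G(x))}{\log x}\in[0,\infty].$$

### 1.3. New results

**Theorem A.** *For a finitely presented profinite group $G$ the following are equivalent.*

1. *$G$ is PFR.*
2. *$G$ has UBERG.*
3. *$\sigma(G)<\infty$.*
4. *There is $b$ such that $\Lambda_{G,L}(x)\le x^b$ for all finite groups $L$ and all $x\ge1$.*

*Conditions 2–4 are equivalent for every finitely generated profinite group.*

The equivalence of 1 and 2 is in [KV]; conditions 3 and 4 are new. Theorem A follows from a quantitative statement.

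**Theorem B.** *There is an absolute constant $c$ such that the following hold for every $d$-generated profinite group $G$.*

*(a) We have $\Lambda_G(x)\le(\log x)^2I_G(x)$ for all $x\ge1$. Conversely, if $s\ge0$ and $\Lambda_{G,L}(x)\le x^s$ for all $L$ and all $x\ge1$, then $I_G(x)\le x^{s+cd}$ for all $x\ge1$.*

*(b)* $\ \sigma(G)\le\rho(G)\le\sigma(G)+cd$.

*(c) Let $1\to R\to F\to G\to1$ be a presentation with $F$ of rank $n>d$, and let $r<\infty$ be the least number of normal generators of $R$. Then*
$$\max\{r,\ \sigma(G)+n-d-1\}\ \le\ \nu(F,R)\ \le\ r+\sigma(G)+cd .$$
*The upper bound also holds without the assumption $n>d$.*

The coefficient of $\sigma(G)$ is 1 on both sides. The error in (b) must be at least linear in $d$, since $\sigma(\widehat{\mathbb Z}^d)=0$ and $\rho(\widehat{\mathbb Z}^d)\ge d$. Part (a) also has content for finite groups.

The next theorem shows that varying the obstruction index alone produces every possible exponent.

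**Theorem C.** *There are 2-generated profinite groups $G_t$, for $t\in[0,\infty]$, with a bounded number of relations, such that $\sigma(G_t)=t$ and the groups $G_t/Z(G_t)$ are all isomorphic.*

Thus the $G_t$ all have the same numbers $\delta_G(L)$. Yet their three-generator presentations need $t+O(1)$ random relators, and $G_\infty$ is not PFR.

A group is *weakly PFR* if $\nu(F,R)<\infty$ for its presentation on the minimal number of generators. The last question in [KV, §7] asks whether such a group can be neither PFR nor free. Proposition 8.1 shows that it can.

**Method and credit.** Counting epimorphisms along a chief series, and isolating one large component of a primitive linear group, are ideas from [JP]. Twisted modules were used to study UBERG in [CKV], and Theorem C adapts the construction of [CKV, Theorem B]. The new ingredients are the size $\ell_G$ and the inequality of Proposition 5.2. The proofs depend on the classification of finite simple groups through the cited results.

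## 2. Preliminaries

For a simple group $S$ of Lie type, let $q_0=p_0^f$ be its usual field parameter and $l$ the rank of the ambient algebraic group. Then $\log|S|=O(l^2\log q_0)$. We use the following published results.

**(F1)** [JP, Theorem 3.1 and Proposition 6.1]. The group $\mathrm{Sym}(n)$ has at most $2^{c_0dn}$ conjugacy classes of $d$-generated transitive subgroups. The group $\mathrm{GL}_{\mathbb F_p}(V)$ has at most $|V|^{c_0d}$ conjugacy classes of $d$-generated irreducible subgroups.

**(F2)** [PrS]. A primitive group of degree $n$ not containing $\mathrm{Alt}(n)$ has order at most $4^n$.

**(F3)** [KL, §5.1], [KLST]. For $S$ non-abelian simple, $|\operatorname{Out}S|\le|S|$ and $|\operatorname{Out}S|=O(\log|S|)$. For the classical groups of §1.2, $|\operatorname{Out}S|\le2m\log q$. There are at most two simple groups of any given order.

**(F4)** [KL, Proposition 5.3.7 and Theorem 5.3.9]. For $m\ge9$, a non-trivial projective representation of $\mathrm{Alt}(m)$ has degree at least $m-2$. By the Landazuri–Seitz bounds, a non-trivial projective representation of a simple group of Lie type in characteristic other than $p_0$ has degree at least $\varepsilon q_0^{l/2}$, with $\varepsilon>0$ absolute.

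**(F5)** Consider a finite simply connected classical group of rank $l\ge12$, with $p=p_0$. In characteristic 2, regard type $B_l$ as type $C_l$.

- By Steinberg's theorems [KL, §5.4], each irreducible module over $\overline{\mathbb F}_p$ is uniquely of the form $\bigotimes_{i=0}^{f-1}M_i^{(p^i)}$, with the $M_i$ restricted and irreducible. The Frobenius twist shifts the indices cyclically, up to a graph automorphism in the twisted types.
- By [Lü, Theorem 5.1], a non-trivial $M_i$ is the natural module, or its dual, or has dimension at least $l^2/2$.

The size $\ell_G(C)$ does not depend on the choices made in §1.2. Indeed, the simple factors of $A$ are conjugate in $G$, and two identifications of $S$ with $\Omega/Z(\Omega)$ differ by an automorphism. An automorphism coming from $\Gamma$ twists admissible modules by a field automorphism. The inverse-transpose automorphism replaces them by their duals.

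If $G$ is finitely generated then $\Lambda_G(x)$ is finite. This is because $\ell_G(C)\le x$ bounds $|A|$, and $G/C$ embeds in $\operatorname{Aut}(A)$.

**Lemma 2.1.**

*(a) For a finite group $T$, the map $A\mapsto C_T(A)$ is a bijection from the non-abelian factors of any chief series onto $\mathcal K(T)$.*

*(b) If $\pi:G\to T$ is an epimorphism and $C\in\mathcal K(T)$, then $\ell_G(\pi^{-1}C)\le\ell_T(C)$.*

*(c) Let $N_1,\dots,N_t$ be normal subgroups of a group, and let $\pi$ be a homomorphism defined on that group. If a perfect group $A$ lies in every $\pi(N_i)$, then $A\le\pi(N_1\cap\dots\cap N_t)$.*

*Proof.* (a) Let $(T_i)$ be an ascending chief series and let $C\in\mathcal K(T)$. There is a unique $i$ with $T_{i-1}\le C$ and $T_i\not\le C$. The factor $T_i/T_{i-1}$ maps isomorphically onto the minimal normal subgroup of $T/C$, so its centraliser is $C$. Conversely, the centraliser of a non-abelian factor $T_i/T_{i-1}$ lies in $\mathcal K(T)$ and contains $T_{i-1}$ but not $T_i$.

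(b) Admissible modules inflate along $\pi$, and the other data do not change.

(c) Use $[N_1,N_2]\le N_1\cap N_2$ and induction. ∎

For a chief factor $A$ of a finite group $T$, put $\ell_T(A)=\ell_T(C_T(A))$ if $A$ is non-abelian, and $\ell_T(A)=\infty$ if $A$ is abelian.

## 3. From chief factors to modules

**Proposition 3.1.** *If $C\in\mathcal K(G)$ has finite size, then there is an irreducible $G$-module $V$ with $|V|\le\ell_G(C)$ whose kernel lies in $C$. Consequently $\Lambda_G(x)\le(\log x)^2I_G(x)$.*

*Proof.* We first find a module $W$ of order $\ell_G(C)$ whose kernel lies in $C$. In the alternating case $G/C$ embeds in $\mathrm{Sym}(m)\wr\mathrm{Sym}(k)$, and we take the permutation module $W=\mathbb F_2^{mk}$.

In the classical case, let $Z$ be an admissible module of dimension $\iota_G(C)$. The group $\widetilde H$ acts on $X=\operatorname{Hom}_{\mathbb F_q}(Z,Y)$ by $\varphi\mapsto h\varphi h^{-1}$. The subgroup $\mathbb F_q^\times$ acts trivially, so $X$ is an $H^0$-module.

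If $h$ acts trivially on $X$, then it preserves the image of every map of rank one, that is, every line of $Y$. So $h$ is a scalar on $Y$ and centralises $S$. Hence the kernel of $W=\operatorname{Ind}_{H^0}^GX$ centralises all conjugates of $S$, and therefore lies in $C$. Also $|W|=\ell_G(C)$.

Let $p$ be the characteristic of $W$, and let $N_1,\dots,N_t$ be the kernels of its composition factors over $\mathbb F_p$. The group $\bigcap N_i$ acts on $W$ as a $p$-group, so its image in $G/C$ is a $p$-group. If no $N_i$ were contained in $C$, then the image of each $N_i$ would contain $A$, contradicting Lemma 2.1(c). So some composition factor $V$ has the required properties.

Finally, the image of $G$ on a module of order at most $x$ has order at most $2^{(\log x)^2}$. By Lemma 2.1(a), at most $(\log x)^2$ members of $\mathcal K(G)$ contain the kernel of that module. ∎

## 4. Primitive linear groups

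**Lemma 4.1.** *Let $Q\le\mathrm{GL}_{\mathbb F_p}(Y)$ be quasisimple and irreducible, and let $S=Q/Z(Q)$. Then one of the following holds.*

1. *$|S|\le|Y|^{c_1}$.*
2. *$S=\mathrm{Alt}(m)$ with $9\le m\le\log|Y|+2$.*
3. *$Q$ is one of the classical groups $\Omega$ of §1.2, and $Y$ is its natural module.*

*Proof.* Any finite list of groups $S$ can be put into case 1. By (F4), the alternating groups of degree at least 9 satisfy case 2. So let $S$ be of Lie type. If $p\ne p_0$, then (F4) gives $\log|S|=O(q_0^{l/2})=O(\dim Y)$, which is case 1. Assume now that $p=p_0$.

Suppose $l\le11$. If $f>6$, Zsigmondy's theorem gives an odd prime modulo which $p$ has order $f$. This prime divides $|S|$, so $\dim_{\mathbb F_p}Y\ge f$. Hence, whatever the value of $f$, we have $\log|S|=O(f\log p)=O(\log|Y|)$.

Suppose $l\ge12$. Then $Q$ is a quotient of the simply connected classical group. Let $\operatorname{End}_Q(Y)=\mathbb F_{p^e}$, and write
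$$M=\overline{\mathbb F}_p\otimes_{\mathbb F_{p^e}}Y=\bigotimes_{i=0}^{f-1}M_i^{(p^i)}$$
as in (F5). Let $t\ge1$ be the number of non-trivial $M_i$. Since $M^{(p^e)}\cong M$, the set of their indices is invariant under translation by $e$ in $\mathbb Z/f$. Therefore $et\ge f$.

If $t\ge2$, then $\dim M\ge l^t\ge tl^2/2$. The bound $\dim M\ge tl^2/2$ also holds if $t=1$ and the non-trivial $M_i$ is neither the natural module nor its dual. In both situations
$$\dim_{\mathbb F_p}Y=e\dim M\ge fl^2/2,$$
and case 1 holds.

Otherwise $M$ is a Galois conjugate of the natural module or of its dual. Galois conjugates give the same irreducible module over $\mathbb F_p$, and dualising does not change the linear group up to isomorphism. So case 3 holds. ∎

**Proposition 4.2.** *Let $T\le\mathrm{GL}_{\mathbb F_p}(V)$ be irreducible and primitive, and put $b=\log|V|$. Then either $\log|T|\le c_2b$, or $T$ has a non-abelian simple chief factor $S$ with*
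$$\log(|T|/|S|)\le c_2b,\qquad\log|S|\le b^2,\qquad\log\ell_T(S)\le b+2.\tag{4.1}$$

*Proof.* By Clifford's theorem, every normal subgroup of $T$ acts homogeneously on $V$. Also $\log|T|\le\log|\mathrm{GL}(V)|\le b^2$.

*Step 1: the Fitting subgroup.* Let $B$ be a maximal abelian normal subgroup of $T$. It spans a field $\mathbb K\subseteq\operatorname{End}(V)$, so it is cyclic. Put $T_0=C_T(B)$. Then $T/T_0$ embeds in $\operatorname{Aut}(\mathbb K)$, so $|B|\,|T:T_0|\le|V|^2$. By maximality, every abelian normal subgroup of $T$ contained in $T_0$ lies in $B$.

Let $J$ be the Fitting subgroup of $T_0$. Then $Z(J)=B$. If $J$ had class $j\ge3$, then $\gamma_{j-1}(J)$ would be abelian and normal in $T$ but not central in $J$, which is impossible. So $[J,J]\le B$.

The elements of $J$ are therefore common eigenvectors for the conjugation action of $J$ on $\operatorname{End}_{\mathbb K}(V)$. Different cosets of $B$ give different eigencharacters. Hence $|J:B|\le(\dim_{\mathbb K}V)^2\le b^2$. The group of automorphisms of $J$ that fix $B$ pointwise thus has order at most
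$$|\operatorname{Aut}(J/B)|\,|\operatorname{Hom}(J/B,B)|\le(b^2)^{2\log b}\,b^2=2^{O(b)}.$$

*Step 2: the components.* Let $E=Q_1\cdots Q_t$ be the product of the components of $T_0$, and put $S_i=Q_i/Z(Q_i)$. The generalised Fitting subgroup $JE$ contains its centraliser in $T_0$, so $C_{T_0}(JE)=B$. With Step 1, this gives
$$|T|\le2^{O(b)}\,t!\prod_{i=1}^t|\operatorname{Aut}S_i|.\tag{4.2}$$
We may assume $t\ge1$.

An irreducible $E$-submodule $W$ of $V$ is faithful, and it is absolutely irreducible over the field $\mathbb E=\operatorname{End}_E(W)$. So $W=W_1\otimes_{\mathbb E}\dots\otimes_{\mathbb E}W_t$, where $W_i$ is a faithful $\mathbb EQ_i$-module of dimension $n_i\ge2$. Number the components so that $n_1$ is largest. Then
$$\sum_{i\ge2}n_i^2\le n_1\sum_{i\ge2}n_i\le\prod_{i\ge1}n_i .$$
Since $|S_i|\le|\mathbb E|^{n_i^2}$, it follows that $\prod_{i\ge2}|S_i|\le|V|$. Moreover $t!\le2^{2^t}\le|V|$. Now (4.2) and (F3) give
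$$|T|\le2^{O(b)}|S_1|.$$

If $Q_1$ is not normal in $T$, then $S_1\cong S_i$ for some $i\ge2$. So $|S_1|\le|V|$ and we are done. Otherwise put $Q=Q_1$ and $S=S_1$, which is a chief factor of $T$. Write $V|_Q=Y^u$ with $Y$ irreducible and faithful, and apply Lemma 4.1. Case 1 gives $\log|T|=O(b)$. Case 2 gives $\log\ell_T(S)=m\le b+2$.

*Step 3: the classical case.* Suppose $Q=\Omega$ and $Y=\mathbb F_q^m$. By homogeneity, the twist of $Y$ by any $g\in T$ is isomorphic to $Y$ as an $\mathbb F_pQ$-module. So the automorphism of $Q$ induced by $g$ is induced by an element of $\Gamma$. Hence $H^0=T$.

If $(g,\gamma)\in\widetilde H$, then $g$ and $\gamma$ induce the same automorphism of $S$, and hence of the perfect group $Q$. So $\widetilde H$ acts on $\operatorname{Hom}_Q(V,Y)$ by $\varphi\mapsto\gamma\varphi g^{-1}$. This is an admissible module of dimension $u$ over $\mathbb F_q$. Therefore $\ell_T(S)\le q^{mu}=|V|$. ∎

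## 5. The weight inequality

Fix $s>0$ and $d\ge1$. Define the *weight* of a finite group $T$ by
$$\omega_s(T)=\sum_A\min\{s\log\ell_T(A),\ d\log|A|\},$$
where $A$ runs over the factors of a chief series. By Lemma 2.1(a) and the Jordan–Hölder theorem, it does not depend on the series.

**Lemma 5.1.** *Let $U\le T$ have index $n$ and core $K$. Let $N\trianglelefteq U$ have trivial core in $T$. Then*
$$\omega_s(T)\le\omega_s(T/K)+n\,\omega_s(U/N).$$

*Proof.* Take a chief series through $K$. By Lemma 2.1(b), the factors above $K$ contribute at most $\omega_s(T/K)$.

Put $M=K\cap N$, and let $M_1,\dots,M_n$ be its conjugates under a transversal of $U$. They are normal in $K$ and have trivial intersection.

*Abelian factors below $K$.* Each factor of the series $K\ge M_1\ge M_1\cap M_2\ge\dots$ is isomorphic to a normal subgroup of $K/M\cong KN/N$, and $KN/N\trianglelefteq U/N$. So the product of the orders of the abelian composition factors of $K$ is at most the $n$-th power of the corresponding product for $U/N$. Hence the abelian factors below $K$ contribute at most $n$ times the abelian part of $\omega_s(U/N)$.

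*Non-abelian factors below $K$.* These correspond to the $C\in\mathcal K(T)$ with $K\not\le C$. Fix such a $C$, use bars for images in $T/C$, and let $A$ be the minimal normal subgroup of $\overline T$. Then $A\le\overline K\le\overline U$. So $A$ is a direct product of minimal normal subgroups of $\overline U$. Each of them lies in $\overline N$ or is centralised by $\overline N$.

Suppose that they all lie in $\overline N$. Then $A=[A,A]\le[\overline N,\overline K]\le\overline M$. So $A\le\overline{M_i}$ for all $i$, contradicting Lemma 2.1(c). We can therefore choose one of them, say $B$, that is centralised by $\overline N$. Put $D=C_U(B)$. Then $N\le D$ and $D/N\in\mathcal K(U/N)$.

The assignment $C\mapsto D$ is injective. Indeed, the conjugates of $B$ generate $A$, so the core of $K\cap D$ in $T$ is $K\cap C$. This determines $C$, because $C=C_T(K/(K\cap C))$.

It remains to prove that
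$$|A|\le|B|^n,\qquad\ell_T(C)\le\ell_{U/N}(D/N)^n.\tag{5.1}$$
Choose a simple factor $S$ of $B$. Let $H\le T$ be the preimage of its normaliser, and put $H_1=H\cap U$. The groups $A$ and $B$ have $|T:H|$ and $|U:H_1|$ simple factors respectively, and $|T:H|\le n|U:H_1|$. This proves the first inequality. It also proves the second, unless $S$ is classical with $m\ge9$.

In that case $H_1^0=H^0\cap U$. Let $\widetilde H_1$ be its preimage in $\widetilde H$. Take an admissible module $Z$ of least dimension for $D/N$, inflate it to $\widetilde H_1$, and induce it to $\widetilde H$.

An element $\lambda\in\mathbb F_q^\times$ acts on the summand $h\otimes Z$ through $h^{-1}\lambda h$, and $\lambda\mapsto h^{-1}\lambda h$ is a field automorphism. So the action of $\mathbb F_q^\times$ makes the induced module an $\mathbb F_q$-vector space. It is admissible, of dimension $|H^0:H_1^0|\dim Z$. Thus
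$$|T:H^0|\,\iota_T(C)\le|T:H_1^0|\dim Z=n\,|U:H_1^0|\,\iota_{U/N}(D/N).$$
This proves (5.1). Summing over $C$ completes the proof. ∎

**Proposition 5.2.** *There is an absolute constant $c_3$ such that:*

*(a) if $T\le\mathrm{Sym}(n)$ is transitive, then $\omega_s(T)\le(s+c_3d)(n-1)$;*

*(b) if $T\le\mathrm{GL}_{\mathbb F_p}(V)$ is irreducible, then $\omega_s(T)\le(s+c_3d)(\log|V|-1)$.*

*Proof.* We may assume $c_2\ge2$. Put $c_3=3(c_2+6)$. Let $b=n$ in (a) and $b=\log|V|$ in (b). If $b=1$ then $T=1$. Otherwise $b\ge\log3$, and so $b\le3(b-1)$.

Suppose first that $T$ is primitive. Then either $\log|T|\le c_2b$, or there is a simple chief factor satisfying (4.1). In (b) this is Proposition 4.2. In (a) it follows from (F2) and from $n!\le4^n$ for $n\le8$; the exceptional factor is $\mathrm{Alt}(n)$, of size $2^n$.

If $\log|T|\le c_2b$, then $\omega_s(T)\le c_2db\le c_3d(b-1)$. If (4.1) holds, then $b\ge2$ and
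$$\omega_s(T)\le c_2db+\min\{s(b+2),\,db^2\}.$$
There are two cases.

- If $s\le2db$, then $s(b+2)\le s(b-1)+6db$.
- If $s>2db$, then $db^2\le sb/2\le s(b-1)$.

In either case $\omega_s(T)\le s(b-1)+(c_2+6)db\le(s+c_3d)(b-1)$.

For imprimitive groups we use induction on the degree or dimension, proving (a) first. Take a non-trivial system of $j\ge2$ blocks, or a decomposition of $V$ into $j\ge2$ summands permuted by $T$. Let $U$ be the stabiliser of one of them, and let $N$ be the kernel of the action of $U$ on it.

That action is transitive in (a) and irreducible in (b). The subgroup $N$ has trivial core, and $T$ modulo the core of $U$ is transitive of degree $j$. Lemma 5.1 gives
$$\omega_s(T)\le(s+c_3d)\big((j-1)+j(b/j-1)\big)=(s+c_3d)(b-1).\qquad∎$$

## 6. Counting modules

In this section $G$ is $d$-generated, $s\ge0$, $x_0\ge1$, and
$$\Lambda_{G,L}(x)\le x^s\quad\text{for all $L$ and all }x\ge x_0.\tag{6.1}$$
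Put $\mu=\Lambda_G(x_0)$ and $\kappa=(\mu+1)^\mu$. If $x_0=1$, then $\mu=0$ and $\kappa=1$.

**Lemma 6.1.** *Let $A\cong S^k$ be a non-abelian minimal normal subgroup of a finite group $X$. At most $k|A||\operatorname{Out}S|$ automorphisms $\theta$ of $X$ satisfy $\theta(x)\in xA$ for all $x$.*

*Proof.* These automorphisms form a group. If such a $\theta$ is trivial on $A$, then $x^{-1}\theta(x)\in Z(A)=1$ for all $x$. So this group embeds in $\operatorname{Aut}(A)$.

Put $P=\operatorname{Out}S$. The image of $\theta$ in $\operatorname{Out}(A)=P\wr\mathrm{Sym}(k)$ centralises the image of $X$. The wreath product acts faithfully on $P\times\{1,\dots,k\}$, commuting with the right multiplications by $P$. The image of $X$ and these right multiplications together generate a transitive group. The centraliser of a transitive group is semiregular, so there are at most $k|P|$ possibilities for the image of $\theta$. ∎

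**Lemma 6.2.** *For every finite group $T$,*
$$|\operatorname{Epi}(G,T)|\le\kappa\,|T|\,2^{\omega_{s+1}(T)}.$$

*Proof.* We may assume that an epimorphism exists. Take a chief series $1=T_0<\dots<T_h=T$. Let $\mathcal E_i$ be the set of maps $G\to T/T_i$ induced by epimorphisms $G\to T$. We bound the fibres of $\mathcal E_{i-1}\to\mathcal E_i$.

Put $A=T_i/T_{i-1}$. Since $G$ is $d$-generated, every fibre has at most $|A|^d$ elements.

Suppose that $\ell=\ell_T(A)$ is finite. Write $A\cong S^k$, and put $D=C_T(A)$ and $L=T/D$. Let $\varphi$ lie in the fibre over $\psi$, and put $C=\varphi^{-1}(D/T_{i-1})$. Then $C\in\mathcal K(G)$ and $G/C\cong L$. Since $\varphi$ is induced by an epimorphism onto $T$, Lemma 2.1(b) gives $\ell_G(C)\le\ell$.

As $D\cap T_i=T_{i-1}$, we have $\ker\varphi=C\cap\ker\psi$. So at most $\Lambda_{G,L}(\ell)$ kernels occur in the fibre. Two members of the fibre with the same kernel differ by an automorphism of $T/T_{i-1}$ as in Lemma 6.1.

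Moreover $k|\operatorname{Out}S|\le\ell$. In the alternating case this says $2k\le2^{mk}$. In the classical case it follows from (F3) and $2km\log q\le q^{mk}$. Hence the fibre has at most $|A|\,\ell\,\Lambda_{G,L}(\ell)$ elements.

If $\ell\ge x_0$, this is at most $|A|\ell^{s+1}$. If $\ell<x_0$, it is at most $\mu|A|\ell^{s+1}$. The latter case occurs for at most $\mu$ indices $i$, by Lemma 2.1 applied to one fixed epimorphism.

For each $i$ take the smaller of the available bounds, and multiply over $i$. ∎

**Proposition 6.3.** *Put $c_4=c_0+c_3+3$. Then $I_G(x)\le\kappa x^{s+c_4d}$ for all $x\ge1$, and $G$ has at most $\kappa2^{(s+c_4d)j}$ open subgroups of index $j$.*

*Proof.* Let $V$ be a vector space of order $y$ over a prime field. Up to isomorphism, every irreducible $G$-module of order $y$ comes from an epimorphism onto one of at most $y^{c_0d}$ irreducible subgroups $T\le\mathrm{GL}(V)$, by (F1).

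The group $T/Z(T)$ acts freely on $\operatorname{Epi}(G,T)$ by conjugation, without changing the isomorphism class of the module. By Schur's lemma $|Z(T)|\le y$. So Lemma 6.2 and Proposition 5.2(b) show that there are at most
$$y^{c_0d}\cdot y\cdot\kappa y^{s+1+c_3d}$$
irreducible modules of order $y$. Summing over $y\le x$ gives the first claim.

For transitive $T\le\mathrm{Sym}(j)$ we have $|Z(T)|\le j$, and a transitive $G$-set of size $j$ has at most $j$ point stabilisers. The same argument, with Proposition 5.2(a), bounds the number of subgroups of index $j$ by $j^2\,2^{c_0dj}\kappa2^{(s+1+c_3d)j}$. Since $j^2\le4^j$, the second claim follows. ∎

**Proof of Theorem B(a) and (b).** Part (a) consists of Proposition 3.1 and of Proposition 6.3 with $x_0=1$. Proposition 3.1 also gives $\sigma(G)\le\rho(G)$. For every $s>\sigma(G)$, condition (6.1) holds for some $x_0$, and so $\rho(G)\le s+c_4d$. ∎

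## 7. Random relators

**Proof of Theorem B(c).** Let $\mathcal M$ be the set of subgroups that are maximal among the normal subgroups of $F$ properly contained in $R$. Its members are open in $R$, and it is countable. A tuple fails to generate $R$ normally exactly when all its entries lie in one $M\in\mathcal M$.

*Lower bound.* Clearly $\nu(F,R)\ge r$. Suppose that $k$ random elements generate $R$ normally with positive probability. Distinct $M,M'\in\mathcal M$ satisfy $MM'=R$, so the events $M^k\subseteq R^k$ are pairwise independent. As in [KV, §3], the Borel–Cantelli lemma for pairwise independent events gives
$$\sum_{M\in\mathcal M}|R:M|^{-k}<\infty.\tag{7.1}$$

Let $V$ be an irreducible $G$-module. Restriction of crossed homomorphisms gives a map
$$V^n\cong Z^1(F,V)\to\operatorname{Hom}_F(R,V).$$
Its kernel is $Z^1(G,V)$, which has order at most $|V|^d$. So $|\operatorname{Hom}_F(R,V)|\ge|V|^{n-d}$.

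Each non-zero element of $\operatorname{Hom}_F(R,V)$ has its kernel in $\mathcal M$, and at most $|V|-1$ elements share a kernel. As $n>d$, at least $|V|^{n-d-1}$ members $M$ of $\mathcal M$ satisfy $R/M\cong V$.

By (7.1), the series $\sum_V|V|^{-(k-n+d+1)}$ converges. It has infinitely many terms, so $k-n+d+1>0$. It follows that
$$k-n+d+1\ge\rho(G)\ge\sigma(G).$$

*Upper bound.* Now let $n$ be arbitrary and assume $\sigma(G)<\infty$. Apply Proposition 6.3 with $s=\sigma(G)+1$. Note that $n\le r+d$, because $n-r\le\dim\operatorname{Hom}(G,\mathbb F_2)\le d$. We count the $M\in\mathcal M$ of index $y$ in $R$.

If $R/M$ is abelian, then it is an irreducible $G$-module $V$. Since $|\operatorname{Hom}_F(R,V)|\le y^r$, there are at most $\kappa y^{r+s+c_4d}$ such $M$.

Suppose $R/M\cong A=S^j$ is non-abelian. Then $M$ is the intersection of $R$ with the kernel of the conjugation action $F\to\operatorname{Aut}(A)$. This action induces a map $G\to\operatorname{Out}(S)\wr\mathrm{Sym}(j)$ that is transitive on the $j$ factors. The numbers of choices are as follows:

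- at most $2\log y\le y$ for the pair $(S,j)$, by (F3);
- at most $\kappa2^{(s+c_4d)j}\le\kappa y^{s+c_4d}$ for the transitive action, up to renumbering the factors;
- at most $|\operatorname{Out}S|^{jd}\le y^d$ for its lift to $G\to\operatorname{Out}(A)$;
- at most $y^n\le y^{r+d}$ for the lift to $F\to\operatorname{Aut}(A)$.

Altogether, at most $2\kappa y^{r+s+(c_4+3)d}$ members of $\mathcal M$ have index $y$. So (7.1) holds for
$$k=\lceil r+s+(c_4+3)d+2\rceil .$$

It remains to show that this $k$ works. Choose $y_0$ so that the terms of (7.1) with $|R:M|>y_0$ have sum less than 1. Call $M$ *small* if $|R:M|\le y_0$, and *large* otherwise. Let $R_1$ be the intersection of the finitely many small $M$, and $R_2$ the intersection of the large ones. An empty intersection means $R$.

We claim that $R_1R_2=R$. If not, some $M\in\mathcal M$ contains both $R_1$ and $R_2$. By compactness, $M$ contains a finite intersection of large members. The Jordan–Hölder theorem for groups with an $F$-action then gives both $|R:M|\le y_0$ and $|R:M|>y_0$, a contradiction.

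Consequently the images of a random $k$-tuple in $R/R_1$ and in $R/R_2$ are independent. The event that the tuple lies in no small $M$ depends only on the first image. It has positive probability because $R/R_1$ is finite and $k\ge r$. The event that the tuple lies in no large $M$ depends only on the second image. It has positive probability by the choice of $y_0$.

Hence $\nu(F,R)\le k\le r+\sigma(G)+(c_4+7)d$. ∎

**Proof of Theorem A.** Let $G$ be finitely generated. Proposition 3.1 shows that 2 implies 3. Since $\Lambda_G(x)$ is finite for all $x$ and vanishes for $x<2$, condition 3 implies 4. Theorem B(a) shows that 4 implies 2. If $G$ is finitely presented, then $r<\infty$ for every presentation, and Theorem B(c) shows that 1 and 3 are equivalent. ∎

## 8. Examples

**Proof of Theorem C.** Choose increasing sequences of primes $u_j\ge11$ and $q_j\equiv1\pmod{u_j}$, for $j\ge1$. Let $\zeta_j\in\mathbb F_{q_j}^\times$ have order $u_j$. Put $m_j=u_j^4$ and $N_j=q_j^{u_j^6}$, and define
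$$P_j=\mathrm{SL}_{m_j}(q_j)^{N_j}\times\prod_{i=1}^{u_j^2}\mathrm{SL}_{iu_j}(q_j),\qquad P=\prod_jP_j .$$

Given $t$, choose a non-decreasing sequence of integers $1\le i_j\le u_j^2$ with $u_j/i_j\to t$. For $0<t<\infty$ take $i_j=\min\{\lceil u_j/t\rceil,u_j^2\}$. For $t=0$ take $i_j=u_j^2$, and for $t=\infty$ take $i_j=1$. Put $w_j=i_ju_j<m_j$.

Let $z_j\in Z(P_j)$ be the scalar $\zeta_j$ in all factors $\mathrm{SL}_{m_j}(q_j)$ and in the factor $\mathrm{SL}_{w_j}(q_j)$, and 1 in the other factors. Set
$$G_t=\prod_jP_j/\langle z_j\rangle .$$
Then $G_t/Z(G_t)=P/Z(P)$ for every $t$.

*Generators.* By Hall [H], a power $S^N$ of a non-abelian simple group is 2-generated if $N$ is at most the number of $\operatorname{Aut}(S)$-orbits of generating pairs. More than half of all pairs generate $S$ [MQR], so $N\le|S|/(2|\operatorname{Out}S|)$ suffices.

This inequality holds for $S=\mathrm{PSL}_{m_j}(q_j)$ and $N=N_j=q_j^{m_j^{3/2}}$. No other simple factor of $P/Z(P)$ is repeated. So $P/Z(P)$ is 2-generated. Since $P$ is topologically perfect, $P$ is 2-generated too.

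*Relations.* By [Lu, Theorem 0.3], a finitely generated profinite group is finitely presented if $\dim H^2/\dim V$ is bounded over its finite irreducible modules $V$. To check this for $P$, extend scalars. We may then assume that $V=\bigotimes V_i$ is a tensor product of absolutely irreducible modules for the quasisimple factors $Q_i$ of $P$, almost all trivial.

Each $Q_i$ is perfect with trivial Schur multiplier. By the Künneth formula, $H^2(P,V)$ vanishes unless exactly one or two of the $V_i$ are non-trivial. In those cases it equals $H^2(Q_i,V_i)$ or $H^1(Q_i,V_i)\otimes H^1(Q_{i'},V_{i'})$ respectively.

For finite quasisimple groups, $\dim H^2(Q_i,V_i)=O(\dim V_i)$ by [GKKL]. Also $\dim H^1(Q_i,V_i)\le2\dim V_i$, as $Q_i$ is 2-generated. So $P$ is finitely presented. The subgroup $\prod_j\langle z_j\rangle$ is procyclic, so each $G_t$ needs at most one more relation than $P$.

*Sizes.* The members of $\mathcal K(G_t)$ are the kernels of the projections onto the simple factors of $P/Z(P)$. Let $C$ belong to one of the $N_j$ factors $\mathrm{PSL}_{m_j}(q_j)$. Then $H^0=G_t$ and
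$$\widetilde H\cong\frac{\mathbb F_{q_j}^\times\times P_j}{\langle(\zeta_j^{-1},z_j)\rangle}\times\prod_{j'\ne j}P_{j'}/\langle z_{j'}\rangle .$$
So $\iota_{G_t}(C)$ is the least dimension of a non-zero $\mathbb F_{q_j}P_j$-module on which $z_j$ acts as $\zeta_j$.

The natural module of $\mathrm{SL}_{w_j}(q_j)$ is such a module. Conversely, any such module is non-trivial for some factor $\mathrm{SL}_v(q_j)$ with $v\in\{w_j,m_j\}$. Comparing orders of Sylow $q_j$-subgroups shows that its dimension is at least $v$. Hence $\iota_{G_t}(C)=w_j$, and $C$ has size $\ell_j=q_j^{m_jw_j}$.

The kernel belonging to the factor $\mathrm{PSL}_{iu_j}(q_j)$ has size at least $2^{ij}$. So at most $(\log x)^2$ of these kernels have size at most $x$. Thus, for $\ell_j\le x<\ell_{j+1}$,
$$N_j\le\Lambda_{G_t}(x)\le N_j\log x+(\log x)^2 .$$
Therefore $\sigma(G_t)=\lim_j\log N_j/\log\ell_j=\lim_ju_j/i_j=t$. ∎

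The last result answers the question in [KV, §7]. It also shows that the lower bound in Theorem B(c) fails for $n=d$.

**Proposition 8.1.** *For every $d\ge2$ there is a profinite group $G=F/R$, with $F$ free of rank $d$ and $\nu(F,R)=1$, such that $G$ needs $d$ generators and is neither free nor PFR.*

*Proof.* Let $R_0$ be the normal closure in $F$ of the square of one basis element. Choose an open normal subgroup $U$ of $F$ with $R_0\not\le U$. Consider the normal subgroups of $F$ that lie in $R_0$ and meet the compact set $F\setminus U$. The intersection of a chain of them again meets $F\setminus U$. By Zorn's lemma there is a minimal one, $R$.

By minimality, every element of $R\setminus U$ generates $R$ normally. This set has measure at least $1/2$ in $R$. So $\nu(F,R)=1$.

The group $G=F/R$ maps onto $F/R_0$, which is the profinite completion of the free product of $\mathbb Z/2$ and $d-1$ copies of $\mathbb Z$. In particular $G$ maps onto $(\mathbb Z/2)^d$, so it needs $d$ generators. As $F$ is Hopfian and $R\ne1$, the group $G$ is not free.

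Finally, $F/R_0$ has a subgroup of index 2 that is free of rank $2(d-1)\ge2$. So an open subgroup of $G$ maps onto a non-abelian free profinite group. By [KV, §6.5], $G$ does not have UBERG, and hence is not PFR. ∎
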